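\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\ff{{\mathbb F}}
\newcommand\ex{{\mathbb E}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\U{U}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\diag{diag}
\newcommand\defn[1]{\textsl{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Unitary designs at the absolute bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The absolute bound of Roy and Scott says that a unitary $t$-design in $\U(d)$ has $\Omega(d^{2t})$ points. It also bounds the entropy of a weighted design, and it remains valid when negative weights are allowed. We prove sharpness results of both kinds. In infinitely many dimensions we construct exact $2$-designs, with positive weights, in which $d^4-d^3$ points carry all but a vanishing part of the weight. Their entropy is $4\log_2 d+o(1)$, which meets the bound up to the $o(1)$ term; the standard construction uses $5\log_2 d$ bits. In these dimensions this determines the key entropy needed for perfect non-malleable quantum encryption by unitaries. We also show that, for every fixed $t$ and in all dimensions, the smallest signed unitary $t$-design has $\Theta(d^{2t})$ points.
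\end{abstract}

\section{Introduction}
\label{sec:intro}

Protocols for fidelity estimation, tomography and quantum encryption \cite{Dankert,Scott,ABW} call for a random unitary matrix, but depend only on its low moments. Haar measure can then be replaced by a finite distribution, and one would like to know how little randomness suffices.

Write $\Hom(r,s)$ for the space of functions on $\U(d)$ given by homogeneous polynomials of bidegree $(r,s)$ in the entries of $U$ and $U^*$, and $D(d,r,s)$ for its dimension. A finite set $X\subseteq\U(d)$ with a real function $w$ is a \defn{signed $t$-design} if
\begin{equation}
\sum_{U\in X}w(U)f(U)=\int_{\U(d)}f(U)\,dU\qquad\text{for all }f\in\Hom(t,t).
\label{eqn:design}
\end{equation}
It is a \defn{weighted $t$-design} if $w>0$. In that case its \defn{entropy} is $H(w)=-\sum_U w(U)\log w(U)$, with logarithms to base $2$. The least expected number of fair coin tosses needed to sample the design lies between $H(w)$ and $H(w)+2$ \cite{KY}.

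Roy and Scott \cite{RS} proved the \defn{absolute bound} $|X|\geq D(d,\lceil t/2\rceil,\lfloor t/2\rfloor)$, which has order $d^{2t}$, and showed that weighted designs with $O(d^{4t})$ points exist. For $t=2$ the lower bound is $d^4-2d^2+2$. This case is due to Gross, Audenaert and Eisert \cite{GAE}, who conjectured that it is correct to leading order. The standard construction, due to Chau \cite{Chau}, has $d^5-d^3$ points when $d$ is a prime power. Roy and Scott single out the existence of $2$-designs with $O(d^4)$ points as an important open problem.

The same gap occurs in cryptography. Ambainis, Bouda and Winter \cite{ABW} showed that a perfect non-malleable encryption scheme by unitaries is the same thing as a weighted $2$-design, the weights being the distribution of the key. They bounded the key entropy below by $4\log d-o(1)$ and above by $5\log d$, and reached $(4+o(1))\log d$ with approximate designs. Our main result closes the entropy gap for exact designs. Implied constants are absolute unless they carry a subscript.

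\begin{theorem}
\label{thm:main}
Let $d=q^m$, where $q$ is an odd prime power and $m\geq6$ is even. There is a weighted $2$-design in $\U(d)$ in which $d^4-d^3$ of the points have total weight $1-O(1/q)$, and whose entropy satisfies
\[
\log(d^4-2d^2+2)\leq H(w)\leq 4\log d+O\Bigl(\frac{\log d}{q}\Bigr).
\]
In particular, for $d=q^6$ and $q\to\infty$ we have $2^{H(w)}=(1+o(1))\,D(d,1,1)$.
\end{theorem}

A slightly weaker statement holds in every characteristic, and so applies to qubits.

\begin{theorem}
\label{thm:general}
Let $d=q^m$, where $q$ is any prime power. There is a weighted $2$-design in $\U(d)$ with
\[
H(w)\leq 4\log d+5\log q+O\Bigl(\frac{\log d}{q}\Bigr).
\]
\end{theorem}

For signed designs we determine the order of the number of points, for every strength.

\begin{theorem}
\label{thm:signed}
The smallest signed $t$-design in $\U(d)$ has $\Theta_t(d^{2t})$ points.
\end{theorem}

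We do not settle the problem of Roy and Scott in its original form, which asks for positive weights and $O(d^4)$ points at once. The designs of Theorem~\ref{thm:main} may have $O(d^6)$ further points of small total weight, and those of Theorem~\ref{thm:signed} may have large negative weights.

The closest earlier work is as follows. Gross {\it et al.}\ \cite{GAE} used mutually unbiased bases to build approximate $2$-designs with about $d^4$ points, and the heavy part of our design is a set of this kind. What is new is that its error can be cancelled exactly by a positive measure of vanishing mass. Du, Cheng and Ma \cite{DCM} make approximate designs exact by reweighting, but their method starts from an accurate approximation at strength $2t$. Theorem~\ref{thm:signed} is the unitary counterpart of a theorem of Dillon \cite{Dillon} on signed spherical designs, and we borrow his use of signed coordinate permutations.

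Section~\ref{sec:absolute} records the lower bounds, and Section~\ref{sec:clifford} turns $2$-designs into a question about symplectic groups. In Section~\ref{sec:zonal} we introduce two families of zonal functions and use them to give a criterion for completing a fixed conjugacy class to a design. Measures meeting the criterion are built in Section~\ref{sec:constructions}. Theorems~\ref{thm:main} and~\ref{thm:general} are deduced in Section~\ref{sec:weighted}. Section~\ref{sec:signed}, which depends only on Section~\ref{sec:absolute}, proves Theorem~\ref{thm:signed}.

\section{Absolute bounds}
\label{sec:absolute}

The orthogonality argument of \cite{RS} gives both of the lower bounds that we need. For $t=2$, a similar entropy bound is in \cite{ABW}.

\begin{lemma}
\label{lem:absolute}
Let $r+s=t$ and $D=D(d,r,s)$. A signed $t$-design has at least $D$ points. In a weighted $t$-design every weight is at most $1/D$, so $H(w)\geq\log D$.
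\end{lemma}

\begin{proof}
Take an orthonormal basis $f_1,\ldots,f_D$ of $\Hom(r,s)$. By \eqref{eqn:design},
\[
\sum_{U\in X}w(U)\overline{f_i(U)}f_j(U)=\de_{ij}.
\]
So the identity matrix of order $D$ is a sum of $|X|$ matrices of rank at most one. If $w>0$, the matrix $(\sqrt{w(U)}f_i(U))_{U,i}$ has orthonormal columns, and hence $w(U)\sum_i|f_i(U)|^2\leq1$. The sum $\sum_i|f_i(U)|^2$ is translation invariant with integral $D$, so it equals $D$.
\end{proof}

Taking $s=0$ gives $|X|\geq\binom{d^2+t-1}{t}\geq d^{2t}/t!$, the lower bound in Theorem~\ref{thm:signed}. Taking $r=s=1$ gives the lower bound in Theorem~\ref{thm:main}.

\section{Clifford designs}
\label{sec:clifford}

Let $F$ be the field of order $d$ and characteristic $p$, and put $\psi(x)=\exp(2\pi i\Tr_{F/\ff_p}(x)/p)$. Let $V=F^2$, with $[v,v']=v_1v_2'-v_2v_1'$. For a subfield $K\subseteq F$, let $\Sp_K$ be the group of $K$-linear maps of $V$ preserving $\Tr_{F/K}[\cdot,\cdot]$. Then
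\[
\SL(2,F)=\Sp_F\subseteq\Sp_K\subseteq\Sp_{\ff_p}=:G.
\]
We use two standard facts \cite{GAE}. The Pauli matrices $P_v$, $v\in V$, are an orthogonal basis of $d\times d$ matrices, consisting of unitaries with $P_0=I$ and $P_uP_v=\psi([u,v])P_vP_u$. For each $g\in G$ there is a unitary $U_g$ such that $U_gP_vU_g^*$ is a scalar multiple of $P_{gv}$ for every $v$.

For a signed measure $\mu$ on $G$ and nonzero $v,v'\in V$, put
\[
M_\mu(v,v')=\mu\{g: gv=v'\}.
\]
Call $\mu$ \defn{mixing} if $M_\mu(v,v')=1/(d^2-1)$ for all such pairs. A mixing measure has total mass $1$, and its translates are mixing. The next lemma is well known \cite{Chau,GAE,CLLW}.

\begin{lemma}
\label{lem:mixing}
If $\mu$ is a mixing probability measure, then the matrices $U_gP_u$, with weights $\mu(g)/d^2$, form a weighted $2$-design of entropy $2\log d+H(\mu)$.
\end{lemma}

\begin{proof}
Let $\mathcal T(Y)$ be the weighted average of $U^{\otimes2}Y(U^*)^{\otimes2}$ over these matrices, and let $\mathcal T_0(Y)$ be the Haar average. Summing over $u$ shows that $\mathcal T(P_v\otimes P_{v'}^*)=0$ for $v\neq v'$. For $v\neq0$,
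\[
\mathcal T(P_v\otimes P_v^*)=\frac1{d^2-1}\sum_{v'\neq0}P_{v'}\otimes P_{v'}^*=\frac{dS-I}{d^2-1},
\]
where $S$ exchanges the tensor factors. Thus $\mathcal T_0$ fixes the image of $\mathcal T$, and $\mathcal T=\mathcal T_0\mathcal T=\mathcal T_0$. This is \eqref{eqn:design}. The matrices $U_gP_u$ are distinct, which gives the entropy.
\end{proof}

Chau's design comes from the uniform measure on $\SL(2,F)$. We shall put almost all of the weight on one conjugacy class. Fix $\tau\in F$ with $x^2-\tau x+1$ irreducible, and let
\[
E=\{g\in\SL(2,F):\tr g=\tau\},\qquad |E|=d^2-d.
\]
Elements of $\SL(2,F)$ with irreducible characteristic polynomial are called \defn{elliptic}. We write $\ep_Y$ for the uniform probability measure on a set $Y$, and $\ep_I$ for the unit mass at the identity.

\section{Zonal functions}
\label{sec:zonal}

For $a,b\in F^*$ and $g\in G$, define
\[
\al_a(g)=|\{v\neq0: gv=av\}|,\qquad
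\ga_b(g)=\frac1d\sum_{v\in V}\psi(b[v,gv]),
\]
and let $\bar\ga(g)$ be the mean of $\ga_b(g)$ over $b\in F^*$. We extend these functions linearly to measures. For $a,b\in K^*$ they are invariant under conjugation by $\Sp_K$; in particular all of them are invariant under $\SL(2,F)$. The symplectic adjoint of $g-a$ is $g^{-1}-a$, so $\al_a=\al_{1/a}$. Counting the solutions of $[v,gv]=0$ in two ways gives
\begin{equation}
\sum_{a\in F^*}\al_a(g)=(d-1)\bigl(1+\bar\ga(g)\bigr).
\label{eqn:sumrule}
\end{equation}

\begin{lemma}
\label{lem:zonal}
Suppose that the signed measure $\mu$ is invariant under conjugation by $\SL(2,F)$, and that $\al_a(\mu)=1$ and $\ga_b(\mu)=0$ for all $a,b\in F^*$. Then $\mu$ is mixing.
\end{lemma}

\begin{proof}
By \eqref{eqn:sumrule}, $\mu$ has mass $1$. The function $M_\mu$ is constant on the orbits of $\SL(2,F)$ on pairs of nonzero vectors. These are the sets $\{v'=av\}$ and $\{[v,v']=c\}$, with $a,c\in F^*$. The sum of $M_\mu$ over an orbit of the first kind is $\al_a(\mu)$. The sums over orbits of the second kind are determined by the mass and the $\ga_b(\mu)$, by Fourier inversion. So the hypotheses determine $M_\mu$. The uniform measure on $\SL(2,F)$ is mixing and satisfies the same hypotheses.
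\end{proof}

For $g\in\SL(2,F)$, the function $[v,gv]$ is a binary quadratic form. It is anisotropic, hyperbolic and zero in the three respective rows of Table~\ref{tbl:zonal}, and the values there follow.

\begin{table}[ht]
\[
\begin{array}{|c|c|c|}\hline
g&\text{nonzero values of }\al&\ga_b\text{, for every }b\\\hline
\text{elliptic}&\text{none}&-1\\
\diag(a,a^{-1}),\ a^2\neq1&\al_a=\al_{1/a}=d-1&1\\
aI,\ a^2=1&\al_a=d^2-1&d\\\hline
\end{array}
\]
\caption{Zonal functions on $\SL(2,F)$.}
\label{tbl:zonal}
\end{table}

\begin{theorem}
\label{thm:complete}
Let $\nu$ be a nonnegative measure on $G$, and let $s\geq0$. Suppose that $\ga_b(\nu)=\Gamma$ for all $b$, that $\al_a(\nu)\leq1$ for $a\neq1$, and that $\al_1(\nu)\leq1+s$. Then there is a mixing signed measure $\mu$ with
\[
\mu\geq\Bigl(\Gamma-\frac{sd}{d^2-1}\Bigr)\ep_E-\frac{s}{d^2-1}\,\ep_I.
\]
There is also a mixing probability measure $\mu_0\geq\frac12\ep_E$.
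\end{theorem}

\begin{proof}
Average $\nu$ under conjugation by $\SL(2,F)$. For each pair $\{a,a^{-1}\}$ with $a^2\neq1$, spread mass $(1-\al_a(\nu))/(d-1)$ evenly over the $\SL(2,F)$-class of $\diag(a,a^{-1})$. For each $a$ with $a^2=1$, add mass $(1-\al_a(\nu))/(d^2-1)$ at $aI$. Only the mass added at $I$ can be negative, and it is at least $-s/(d^2-1)$.

By Table~\ref{tbl:zonal}, every $\al_a$ is now $1$, and the $\ga_b$ have a common value $\Gamma'\geq\Gamma-sd/(d^2-1)$. Add $\Gamma'\ep_E$ and apply Lemma~\ref{lem:zonal}. For $\mu_0$, take $\nu=0$. Each $a\in F^*$ then contributes at least $1/(2(d-1))$ to $\Gamma'$.
\end{proof}

To improve substantially on $\mu_0$ we must leave $\SL(2,F)$. Indeed, a mixing measure has $\bar\ga(\mu)=0$, whereas $\bar\ga=-1$ on $E$ and $\bar\ga\leq1$ on $\SL(2,F)\setminus\{\pm I\}$. So a mixing probability measure on $\SL(2,F)$ gives $E$ weight at most $\frac12+O(1/d)$. We shall find measures on $G$ for which every $\ga_b$ is about $q$ and no $\al_a$ is much larger.

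These measures will need small corrections at the $b$ lying in a subfield $K$. As a symplectic space over $K$, the space $V$ is an orthogonal sum of $[F:K]$ copies of $K^2$. Suppose that $g=\bigoplus_jg_j$, where each \defn{$K$-block} $g_j$ is an $\ff_p$-linear symplectic map of $K^2$. Then for $a,b\in K^*$,
\begin{equation}
\ga_b(g)=\prod_j\ga_b(g_j),\qquad \al_a(g)+1=\prod_j(\al_a(g_j)+1),
\label{eqn:blocks}
\end{equation}
where the factors are computed with $K$ in place of $F$. Averaging under conjugation by $\Sp_K$ keeps these values and controls all the others.

\begin{lemma}
\label{lem:subfield}
Let $K$ be a proper subfield of order $k$, and let $\rho$ be a probability measure on $G$ invariant under conjugation by $\Sp_K$. Then $\al_a(\rho)$ and $\ga_b(\rho)$ take constant values $\al_*$ and $\ga_*$ for $a,b\notin K$, and
\[
0\leq\al_*\leq\frac{d^2+d\sum_{b\in K^*}\ga_b(\rho)}{d^2-k^2},\qquad
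\ga_*=\frac1d\Bigl(1+\sum_{a\in K^*}\al_a(\rho)-k\al_*\Bigr).
\]
\end{lemma}

\begin{proof}
By Witt's theorem there is a function $f$ on $K$ with $M_\rho(v,v')=f(\Tr_{F/K}[v,v'])$ whenever $v,v'$ are independent over $K$. Hence $\al_a(\rho)=(d^2-1)f(0)$ for $a\notin K$. There are $(d^2-1)(d^2/k-k)$ independent pairs on which the form vanishes. The sum of $M_\rho$ over them is at most the expected number of $v$ with $\Tr_{F/K}[v,gv]=0$, which is $(d^2+d\sum_{b\in K^*}\ga_b(\rho))/k$. This gives the inequality.

If $b\notin K$ and $v\neq0$, then $f(\Tr_{F/K}[v,v'])\psi(b[v,v'])$ sums to zero over $v'\in V$, by orthogonality of characters. So its sum over $v'\notin Kv$ is $-kf(0)$. Adding the terms with $v'\in K^*v$, and the term $v=0$, gives the formula for $\ga_*$.
\end{proof}

\section{Constructions}
\label{sec:constructions}

Let $d=q^m$ with $q\geq3$. Put $T=\Tr_{F/\ff_q}$, and write $\psi=\psi_q\circ T$. In this section linear algebra is over $\ff_q$, elements of $F$ act on $F$ by multiplication, and transposes refer to the form $T(xy)$. Each invertible linear map $\phi$ of $F$ gives an element
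\[
g_\phi(x,y)=(\phi x,\phi^{-\top}y)
\]
of $G$. For $v=(x,y)$ we have $T(b[v,g_\phi v])=T(y\cdot(\phi^{-1}b-b\phi)x)$, so
\begin{equation}
\ga_b(g_\phi)=|\ker(\phi^{-1}b-b\phi)|.
\label{eqn:levi}
\end{equation}
Our maps $\phi$ will depend on a parameter $\de\in F$ which moves the values $\al_a$ around but has no effect on the $\ga_b$. This lets us treat the two hypotheses of Theorem~\ref{thm:complete} separately.

Suppose first that $q$ is odd, and let $A=-A^\top$ be a skew map of $F$. Call $\de\in F^*$ \defn{admissible} if $\de-A$ is invertible; its transpose $\de+A$ is then invertible too. An inadmissible $\de$ has the form $Ax/x$, so there are at most $(d-1)/(q-1)$ of them. We use the Cayley transform $\phi=(\de+A)(\de-A)^{-1}$.

\begin{lemma}
\label{lem:cayley}
Draw a skew map $A$ from any distribution, and then an admissible $\de$ uniformly. The distribution $\nu$ of $g_\phi$ satisfies
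\[
\ga_b(\nu)=\ex|\ker(Ab+bA)|,\qquad\al_1(\nu)=\ex|\ker A|^2-1,\qquad\al_{-1}(\nu)=0,
\]
and
\begin{equation}
\al_a(\nu)\leq\frac{q-1}{q-2}\bigl(1+\bar\ga(\nu)\bigr)\qquad(a\neq1).
\label{eqn:spread}
\end{equation}
\end{lemma}

\begin{proof}
We may fix $A$. With $C=A\de^{-1}$ we have $\phi=(1+C)(1-C)^{-1}$, and
\[
(1+C)(\phi^{-1}b-b\phi)(1-C)=-2(Cb+bC)=-2(Ab+bA)\de^{-1}.
\]
By \eqref{eqn:levi}, $\ga_b(g_\phi)=|\ker(Ab+bA)|$ for every admissible $\de$.

Since $\phi=2\de(\de-A)^{-1}-1$, we have $\phi^{-\top}=(\de-A)^{-1}(\de+A)=\de^{-1}\phi\de$. Hence $\al_a(g_\phi)=|\ker(\phi-a)|^2-1$. Put $n(c)=|\ker(A-c)|^2-1$. From
\[
(\phi-a)(\de-A)=(1-a)\de+(1+a)A
\]
we get $\al_{-1}=0$, and $\al_a=n(\de\frac{a-1}{a+1})$ for $a\neq-1$. As $a$ varies, the argument runs through $F\setminus\{\pm\de\}$, and $n(\pm\de)=0$. So \eqref{eqn:sumrule} gives $\sum_cn(c)=(d-1)(1+\bar\ga)$. For fixed $a\neq\pm1$, different $\de$ give different arguments. At least $(d-1)\frac{q-2}{q-1}$ values of $\de$ are admissible, and \eqref{eqn:spread} follows.
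\end{proof}

To compute $\ga_b$, identify $A$ with the functional $\omega(x\wedge y)=T(y\,Ax)$ on the exterior square of $F$. Then
\[
|\ker(Ab+bA)|=\frac1d\sum_{x,y\in F}\psi_q(\omega(\xi)),\qquad \xi=bx\wedge y+x\wedge by.
\]
Suppose that the distribution of $\omega$ is invariant under all invertible linear maps of $F$. Then $\ex\,\psi_q(\omega(\xi))$ depends only on the rank $r$ of $\xi$; call it $e_r$. If for each $x\neq0$ there are $N_r$ values of $y$ giving rank $r$, we obtain
\begin{equation}
\ga_b(\nu)=1+\frac{d-1}{d}\,(N_0+N_2e_2+N_4e_4).
\label{eqn:ranks}
\end{equation}

\begin{lemma}
\label{lem:ranks}
The numbers $N_r$ are as follows, the classes $B_2$ and $B_3$ being empty when $m$ is odd:
\[
\begin{array}{|c|l|ccc|}\hline
&\multicolumn{1}{c|}{b}&N_0&N_2&N_4\\\hline
B_1&b\in\ff_q^*&q&d-q&0\\
B_2&b\notin\ff_q,\ b^2\in\ff_q&q^2&0&d-q^2\\
B_3&\text{all other $b$ of degree $2$ over $\ff_q$}&q&q^2-q&d-q^2\\
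B_4&\text{$b$ of degree at least $3$ over $\ff_q$}&q&q^3-q&d-q^3\\\hline
\end{array}
\]
\end{lemma}

\begin{proof}
For $b\in\ff_q^*$ we have $\xi=2b\,x\wedge y$. Now let $b\notin\ff_q$. The rank is less than $4$ exactly when $x,bx,y,by$ are dependent. This means that $y/x$ lies in $\ff_q$ or in the orbit of $b$ under $\mathrm{PGL}(2,q)$. The orbit has size $q^2-q$ if $b$ has degree $2$, and $q^3-q$ otherwise. If $\xi=0$, then $x\wedge\xi=0$, so $y=c_0x+c_1bx$ with $c_0,c_1\in\ff_q$. For such $y$ we have $\xi=c_1\,x\wedge b^2x$, which vanishes exactly when $c_1=0$ or $b^2\in\ff_q$.
\end{proof}

\begin{theorem}
\label{thm:filler}
Let $q$ be odd and larger than an absolute constant, and let $m\geq6$ be even. There is a nonnegative measure $\nu$ on $G$ such that the $\ga_b(\nu)$ have a common value $q+O(1)$, and $\al_a(\nu)\leq q+O(1)$ for every $a$.
\end{theorem}

\begin{proof}
Let $\nu_m$ be the measure of Lemma~\ref{lem:cayley}, with $A$ uniform among the invertible skew maps. For such $A$, any bivector $\xi$ and any $x'\neq0$, the sum of $\psi_q(\omega(\xi+x'\wedge y'))$ over $y'\in F$ is zero. Apply this with $\xi=0$, and with $\xi=x\wedge y$ where $x,y,x'$ are independent. We get
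\[
q+(d-q)e_2=0,\qquad q^3e_2+(d-q^3)e_4=0.
\]
Thus $e_2=O(q/d)$ and $e_4=O(q^4/d^2)$. By \eqref{eqn:ranks}, $\ga_b(\nu_m)$ is constant on each of $B_1,\ldots,B_4$, with respective values
\[
1,\qquad q^2+O(1),\qquad q+O(1),\qquad q+O(1).
\]
As $|B_2|=q-1$, we have $\bar\ga(\nu_m)=q+O(1)$. Hence $\al_a(\nu_m)\leq q+O(1)$ for all $a$, and $\al_{\pm1}(\nu_m)=0$.

It remains to equalize the four values. Let $K=\ff_{q^2}$. The same construction with $K$ in place of $F$ gives a random $K$-block $\nu_2$. Here $N_4=0$ and $e_2=-1/(q-1)$, so $\ga_b(\nu_2)$ is $q^2$ on $B_2$ and $1$ on $B_1\cup B_3$, while $\al_a(\nu_2)=O(q)$.

We also need \defn{padding}. This is a nonempty list of $K$-blocks, all elliptic except that the last may be $\diag(a,a^{-1})$ with $a$ uniform in $K^*\setminus\{\pm1\}$. By Table~\ref{tbl:zonal} and \eqref{eqn:blocks}, padding multiplies all the $\ga_b$, $b\in K^*$, by one sign of our choice. It multiplies the expectation of each $\al_a+1$ by at most $4$.

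Define the following probability measures, with independent blocks.
\begin{itemize}
\item $\rho_1$: two $K$-blocks drawn from $\nu_2$, and padding of sign $-1$, averaged under $\Sp_K$. This uses $m\geq6$.
\item $\rho_2$: the $\ff_q$-blocks $I$ and $-I$, and $m-2$ elliptic $\ff_q$-blocks, averaged under $\Sp_{\ff_q}$.
\item $\rho_\pm$: padding of sign $\pm1$ alone, averaged under $\Sp_K$.
\end{itemize}
By \eqref{eqn:blocks} and Lemma~\ref{lem:subfield}, each has $\ga_b$ constant on each class, with these values:
\[
\begin{array}{|c|cccc|cc|}\hline
&B_1&B_2&B_3&B_4&\al_{\pm1}&\text{other }\al_a\\\hline
\rho_1&-1&-q^4&-1&O(q^4/d)&O(q^2)&O(q^2)\\
\rho_2&q^2&\ga_*&\ga_*&\ga_*&q^2-1&O(1)\\
\rho_\pm&\pm1&\pm1&\pm1&O(q^2/d)&O(1)&O(1)\\\hline
\end{array}
\]
Here $\ga_*=O(q^2/d)$.

Add $c_1\rho_1$ to $\nu_m$ so that the values on $B_2$ and $B_3$ agree. This requires $0<c_1=O(q^{-2})$. Next add $c_2\rho_2$ so that the value on $B_1$ joins them, which requires $c_2=q^{-1}+O(q^{-2})$. The values on $K^*$ and on $B_4$ are now both $q+O(1)$. Finally add $c_3\rho_+$ or $c_3\rho_-$, with $0\leq c_3=O(1)$, so that these two agree. The three steps add at most $q+O(1)$ to $\al_{\pm1}$, which started at $0$, and $O(1)$ to every other $\al_a$.
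\end{proof}

For the remaining fields we obtain the same conclusion except at $a=1$.

\begin{theorem}
\label{thm:filler2}
Let $q$ be any prime power larger than an absolute constant, and let $m\geq6$. There is a nonnegative measure $\nu$ on $G$ such that the $\ga_b(\nu)$ have a common value $q+O(1)$, $\al_a(\nu)\leq q+O(1)$ for $a\neq1$, and $\al_1(\nu)=O(q^5)$.
\end{theorem}

\begin{proof}
For odd $q$ we may assume that $m$ is odd. Take $A$ uniform among all skew maps. Then $e_2=e_4=0$, so $\ga_b(\nu)=1+q(d-1)/d$ for every $b$, and \eqref{eqn:spread} applies. A given line lies in $\ker A$ with probability $q^{1-m}$, and a given plane with probability $q^{3-2m}$. Hence $\ex|\ker A|^2=O(q^3)$.

Now let $q$ be even, and put $F_0=\ker T$. The form $T(zz')$ is alternating on $F_0$, so there are bilinear forms $\beta$ on $F_0$ with
\[
\beta(z,z')+\beta(z',z)=T(zz').
\]
They make up a coset of the symmetric forms. Choose $\beta$ uniformly from it, and let
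\[
\Phi=\{(x,z)\in F\times F_0: T(xz')=\beta(z,z')\text{ for all }z'\in F_0\}.
\]
For each $z$ the corresponding $x$ form a coset of $\ff_q$, so $|\Phi|=d$. Put $n(c)=|\{(x,z)\in\Phi:x=cz\}|^2-1$, and call $\de\in F$ admissible if $n(\de)=0$. At most $d/(q-1)$ values are inadmissible. Choose an admissible $\de$ uniformly. The map $(x,z)\mapsto x+\de z$ is a bijection from $\Phi$ to $F$, and we define
\[
\phi(x+\de z)=x+\de z+z.
\]
Since $T(xz'+x'z+zz')=0$ for $(x,z),(x',z')\in\Phi$, the map $\phi$ preserves $T(xy)$. Thus $g_\phi=\phi\oplus\phi$. Let $\nu'$ be its distribution.

For $v=(x+\de z,x'+\de z')$ we have $[v,g_\phi v]=xz'+x'z$, so $\ga_b$ does not depend on $\de$. Also $\al_1=q^2-1$, and $\al_a=n(\de+\frac1{1+a})$ for $a\neq1$. The two arguments that do not occur are $\de$ and $\de+1$, and $n(\de+1)=0$ because $\phi$ is invertible. So $\sum_cn(c)\leq(d-1)(1+\bar\ga)$ by \eqref{eqn:sumrule}. Averaging over $\de$ shows that \eqref{eqn:spread} holds for $\nu'$.

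Summing over $x$ and $x'$ first gives
\[
\ga_b(g_\phi)=\frac{q^2}{d}\sum_{z,z'\in F_0\cap b^{-1}F_0}\psi_q\bigl(\beta(z,bz')+\beta(z',bz)\bigr).
\]
For $b\in\ff_q^*$ the summand is $\psi_q(bT(zz'))$, so $\ga_b=q\,|F_0\cap\ff_q|$, which is $q$ or $q^2$. Let $b\notin\ff_q$. A dependent pair $z,z'$ contributes $1$. For an independent pair, take a linear form $\ell$ on $F_0$ that vanishes at $z$ but at neither $z'$ nor $bz$. Adding multiples of $\ell\otimes\ell$ to $\beta$ shows that the summand has mean zero. As $F_0\cap b^{-1}F_0$ has dimension $m-2$,
\[
\ga_b(\nu')=\frac{q^2}{d}\bigl((q+1)q^{m-2}-q\bigr)=q+1-\frac{q^3}{d}\qquad(b\notin\ff_q).
\]
In particular $\al_a(\nu')\leq q+O(1)$ for $a\neq1$.

To equalize the two values, let $\rho$ consist of $j$ identity $\ff_q$-blocks and $m-j$ elliptic ones, averaged under $\Sp_{\ff_q}$, where $j\in\{2,3\}$. On $\ff_q^*$ we have $\ga_b(\rho)=(-1)^{m-j}q^j$, and $\al_1(\rho)=q^{2j}-1$. By Lemma~\ref{lem:subfield}, the remaining $\ga_b(\rho)$ have a common value $O(1)$ and the remaining $\al_a(\rho)$ are $O(1)$. Choose $j$ to give the required sign. Then $\nu=\nu'+c\rho$ has the stated properties for a suitable $0\leq c=O(q^{2-j})$.
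\end{proof}

\section{Weighted designs}
\label{sec:weighted}

Concentration of weight leads to small entropy through the following observation.

\begin{lemma}
\label{lem:entropy}
Let $\mu$ be a mixing probability measure with $\mu\geq(1-\eta)\mu_1$, where $\mu_1$ is a probability measure on at most $N$ points and $0<\eta<1$. Then there is a weighted $2$-design in which at most $d^2N$ points have total weight at least $1-\eta$, and
\[
H(w)\leq\log(d^2N)+4\eta\log d+h(\eta),
\]
where $h$ is the binary entropy function.
\end{lemma}

\begin{proof}
Write $\mu=(1-\eta)\mu_1+\eta\mu_2$. The matrix $M_{\mu_2}$ is a convex combination of permutation matrices of order $d^2-1$. By Carath\'eodory's theorem, $\mu_2$ may be replaced by a probability measure on at most $d^4$ of its points without changing this matrix. Then $\mu$ is still mixing, and $H(\mu)\leq h(\eta)+\log N+4\eta\log d$. Apply Lemma~\ref{lem:mixing}.
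\end{proof}

Chau's design already satisfies both theorems when $q$ is bounded, and it satisfies Theorem~\ref{thm:general} when $m\leq5$. So we assume that $q$ is large and $m\geq6$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide the measure of Theorem~\ref{thm:filler} by its bound $q+O(1)$ on the $\al_a$. Theorem~\ref{thm:complete} then applies with $s=0$ and $\Gamma=1-O(1/q)$. It gives a mixing probability measure $\mu\geq(1-O(1/q))\ep_E$. Apply Lemma~\ref{lem:entropy} with $N=d^2-d$ and $\eta=O(1/q)$, noting that $h(\eta)=O(q^{-1}\log q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Divide the measure of Theorem~\ref{thm:filler2} by $q+O(1)$ in the same way. Theorem~\ref{thm:complete} applies with $s=O(q^4)$, and gives a mixing signed measure
\[
\mu'\geq(1-O(1/q))\,\ep_E-\frac{s}{d^2-1}\,\ep_I.
\]
Choose $Y\subseteq E$ with $|Y|=q^5$. The convolution $\ep_Y*\mu'$ is mixing, and the negative term becomes $s/(q^5(d^2-1))$ at each point of $Y$. Put $\theta=2s/q^5=O(1/q)$. As $\mu_0\geq\frac12\ep_E$, the measure $\theta\mu_0$ has at least this much mass at each point of $Y$. Therefore
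\[
\mu=(1-\theta)\,\ep_Y*\mu'+\theta\mu_0\geq(1-O(1/q))\,\ep_Y*\ep_E
\]
is a mixing probability measure. Apply Lemma~\ref{lem:entropy} with $N=q^5d^2$.
\end{proof}

\begin{corollary}
Let $H_n$ be the infimum of the entropies of weighted $2$-designs on $n$ qubits. For every divisor $j$ of $n$,
\[
4n-o(1)\leq H_n\leq4n+5j+O(n2^{-j}).
\]
Hence $H_n=4n+O(\log n)$ when $n$ is a power of $2$. For every $\epsilon>0$, the integers $n$ with $H_n>(4+\epsilon)n$ have density zero.
\end{corollary}

\begin{proof}
Take $q=2^j$ in Theorem~\ref{thm:general}. If $n\geq2$ is a power of $2$, it has a divisor between $\log n$ and $2\log n$. For the last claim, choose $J$ so that the term $O(n2^{-j})$ is at most $\epsilon n/2$ for $j\geq J$. For fixed $J'$, every large $n$ with a prime factor in $[J,J']$ has $H_n\leq(4+\epsilon)n$. The other integers have density $\prod(1-1/\ell)$, over the primes $\ell\in[J,J']$, and this tends to zero as $J'\to\infty$.
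\end{proof}

\section{Signed designs}
\label{sec:signed}

We now let $t$ and $d$ be arbitrary. The design will consist of matrices that differ from the identity in at most $2t$ coordinates. The point to be proved is that these matrices satisfy no invariant relation of low degree beyond those valid on all of $\U(d)$.

Let $A$ and $B$ be $d\times d$ matrices of indeterminates, and let $R_d$ be the space of polynomials of degree at most $t$ in each. We evaluate them on $\U(d)$ by putting $A=U-I$ and $B=U^*-I$. Every function in $\Hom(t,t)$ arises in this way.

\begin{lemma}
\label{lem:ideal}
An element of $R_d$ that vanishes on $\U(d)$ is a linear combination of polynomials $g\cdot(A+B+AB)_{ij}$ and $g\cdot(A+B+BA)_{ij}$, where $g$ is a monomial of degree at most $t-1$ in each of $A$ and $B$.
\end{lemma}

\begin{proof}
Let $J$ be the span of these polynomials. Use the variables $U=I+A$ and $W=I+B$, so that the displayed factors are entries of $UW-I$ and $WU-I$. Multiplying $U$ by phases separates the terms of bidegree $(r,s)$ according to $r-s$. Multiplication of a term of lower bidegree by $\tr(UW)/d$ does not change it modulo $J$. So we may assume that the polynomial is homogeneous, say
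\[
f=\tr(YZ),\qquad Z=U^{\otimes r}\otimes(W^\top)^{\otimes s},\qquad r,s\leq t.
\]

We use mixed Schur--Weyl duality \cite{Benkart} in the following form. The span of the matrices $U^{\otimes r}\otimes\overline U{}^{\otimes s}$, $U\in\U(d)$, is the commutant of the permutations in $S_r\times S_s$ together with, if $r,s\geq1$, the contraction $C$. Here $C$ acts on one factor of each kind, with entries $C_{ij,i'j'}=\de_{ij}\de_{i'j'}$.

Since $Y$ annihilates this commutant under the trace pairing, it is a sum of commutators $QY_Q-Y_QQ$, where $Q$ is a permutation or $C$. Thus $f$ is a combination of entries of the matrices $ZQ-QZ$. These are identically zero when $Q$ is a permutation. For $Q=C$, each entry is a monomial of bidegree $(r-1,s-1)$ times
\[
(UW-I)_{ij}\de_{i'j'}-\de_{ij}(WU-I)_{j'i'},
\]
and so lies in $J$.
\end{proof}

Let $\mathcal N_d$ be the group of monomial matrices whose nonzero entries are $(2t+1)$th roots of unity, acting by conjugation. A \defn{pattern} is a directed multigraph, with loops allowed and no isolated vertices, in which every vertex has equal indegree and outdegree. Its edges are labelled $A$ or $B$, with at most $t$ of each label. A pattern has at most $2t$ vertices, so the number $n_t$ of isomorphism classes is finite. For a pattern $\Pi$, define
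\[
p_\Pi=\sum_{\iota:\,V(\Pi)\to\{1,\ldots,d\}}\ \prod_{u\xrightarrow{A}v}A_{\iota(u)\iota(v)}\prod_{u\xrightarrow{B}v}B_{\iota(u)\iota(v)}.
\]
The empty pattern gives $1$. As there are no isolated vertices, $p_\Pi(U\oplus I)=p_\Pi(U)$.

A monomial in $R_d$ is fixed by the diagonal matrices in $\mathcal N_d$ exactly when its graph is a pattern. So for $d\geq2t$, the corresponding sums over injective $\iota$ form a basis of the $\mathcal N_d$-invariants in $R_d$. The $p_\Pi$ are obtained from these sums by a triangular change of basis, and hence also form a basis.

\begin{lemma}
\label{lem:stable}
If $\sum_\Pi c_\Pi p_\Pi$ vanishes on $\U(2t)$, then it vanishes on $\U(d)$ for every $d$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ideal} in dimension $2t$, and average the resulting identity over $\mathcal N_{2t}$. A term $g\cdot(A+B+AB)_{ij}$ averages to zero unless the graph of $gA_{ij}$ is a pattern. Otherwise its average is a multiple of its sum over all injective relabellings of $i$, $j$ and the indices in $g$. By inclusion--exclusion, this is a combination of sums of the same kind over unrestricted labellings.

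Each unrestricted sum is $p_{\Pi_1}+p_{\Pi_2}+p_{\Pi_3}$, where the three patterns differ only in one place. There they have an edge $A$, an edge $B$, and a path $AB$ through a new vertex, respectively. The terms with $BA$ are treated in the same way. Since the $p_\Pi$ are independent in dimension $2t$, the formal sum $\sum c_\Pi\Pi$ is a combination of such triples. Every triple vanishes on $\U(d)$ for all $d$, because $A+B+AB=A+B+BA=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
The lower bound was shown in Section~\ref{sec:absolute}. For $d<2t$ the weighted designs of \cite{RS} have size bounded in terms of $t$, so let $d\geq2t$. By Lemma~\ref{lem:stable}, the vector $\bigl(\int_{\U(d)}p_\Pi\,dU\bigr)_\Pi$ lies in the span of the vectors $(p_\Pi(U))_\Pi$ with $U\in\U(2t)$. Hence there are $U_1,\ldots,U_{n_t}\in\U(2t)$ and complex numbers $c_j$ such that
\[
\int_{\U(d)}f(U)\,dU=\sum_jc_jf(U_j\oplus I)
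\]
for every $\mathcal N_d$-invariant $f\in R_d$.

Spread the weight $c_j$ evenly over the $\mathcal N_d$-orbit of $U_j\oplus I$. Haar measure is invariant under conjugation, so the resulting formula is exact for all of $R_d$. Since $\Hom(t,t)$ is closed under complex conjugation, the real parts of the weights give a signed $t$-design. A point of one orbit is specified by $2t$ coordinates and $2t$ roots of unity. The design therefore has at most $n_t(2t+1)^{2t}d^{2t}$ points.
\end{proof}

For $t=2$, Theorems~\ref{thm:main} and~\ref{thm:signed} together restrict how a negative answer to the problem of Roy and Scott could be proved. An argument that weighted $2$-designs need more than $O(d^4)$ points must use the positivity of the weights, and it cannot proceed by bounding their maximum or their entropy.

\end{document}
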